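\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{result}{Result}

\begin{document}

\title{Wormhole Throats of Arbitrary Geometry with Compact Dimensions and Non-Exotic Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper constructs wormhole throats in Einstein gravity with compact extra dimensions and a matter-vacuum boundary, for which the dominant energy condition (DEC) holds at every point. The radius of the extra dimensions is allowed to depend on position. For $D\geq 6$, with spherical extra dimensions, the energy conditions then restrict only the topology of space. A compact Riemannian three-manifold with boundary is part of a smooth static star obeying the dominant and strong energy conditions if and only if it can be smoothly embedded in $\mathbb{R}^{3}$. No symmetry is assumed, and the extra dimensions are nowhere larger than in the vacuum. Similarly, every metric on $S^{3}$ is that of a static universe obeying the DEC. In spherical symmetry only the outermost throat is limited in size, and the sharp limit on its squared radius is three times the one found by DeBenedictis and Das. For $D=5$ not every geometry is allowed, and the spherical profiles compatible with the weak energy condition are determined exactly. Asymptotically flat DEC respecting examples are given with any throat radius. The DEC is also shown to be attainable with time dependent extra dimensions. In all cases at least one side of the throat is closed, as topological censorship requires.
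\end{abstract}

\section{Introduction}
Geometries in which two regions of space are joined by a narrow throat go back to Flamm \cite{flamm} and to Einstein and Rosen \cite{er}. Morris and Thorne \cite{mt} showed that, in four dimensions, a static throat without a horizon requires matter which violates the null energy condition (NEC), and with it the weak (WEC), dominant (DEC) and strong (SEC) conditions. Hochberg and Visser \cite{hv} removed the assumption of symmetry. Their argument is local. It therefore also applies to throats of trivial topology, such as the ``dumbbell'' universe \cite{vh} or a closed ``bag of gold'' attached to an open exterior.

It is natural to ask whether compact extra dimensions change this. DeBenedictis and Das \cite{dd} studied spherical wormholes in $D$ dimensions which are joined to a vacuum, the extra dimensions forming a sphere whose radius is independent of position. In the static case, with squared radius $\varepsilon$, they found that the WEC can hold at a throat of radius $P_{0}$ only if
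\begin{equation}
P_{0}^{2}<\frac{\varepsilon}{D-5}\qquad (D>5), \label{eq:old}
\end{equation}
and that it fails next to the throat in any case. When the radius depends on time they found that the WEC fails at the throat itself.

Several later studies let the radius vary in space. Bronnikov and Skvortsova \cite{bs} obtained wormholes supported by a phantom field. Kuhfittig \cite{kuh} moved the NEC violation into the fifth dimension. Kar \cite{kar} avoided it with a degenerate throat, at which the extra circle shrinks to a point. It has long been known that a minimum of the four dimensional area need not by itself signal exotic matter. Such minima occur in singular five dimensional vacua \cite{cd} and in the Jordan frame of scalar-tensor theories \cite{bss}. The global results, however, are negative. Topological censorship \cite{fsw} holds for Kaluza-Klein spacetimes \cite{cgs}. Recently Simmonds and Visser \cite{sv} argued that a five dimensional wormhole with two flat ends can obey the NEC only if the extra dimension becomes unboundedly large near the throat. These results leave open which throats can be supported by non-exotic matter in a regular spacetime whose extra dimensions stay small and non-degenerate.

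Here we answer this question for static warped products with spherical extra dimensions. Section \ref{sec:geom} contains the field equations and a method for smoothing junctions. The main result is in section \ref{sec:main}. For $D\geq6$, \emph{every} compact three-geometry whose topology is permitted by censorship occurs inside a smooth star which obeys the DEC and SEC everywhere and has the vacuum exterior of \cite{dd}. The throats may be of any size, number and genus. Section \ref{sec:closed} gives the analogue for closed universes, and section \ref{sec:size} finds the sharp replacement for (\ref{eq:old}). Section \ref{sec:five} treats $D=5$ and Ricci flat extra dimensions, where the shape of the throat is restricted but its size is not. The time dependent case is considered in section \ref{sec:time}. We have not found these results in the literature.

Two conventions of \cite{dd} are retained. First, a throat is a surface of locally minimal area in the three non-compact space dimensions. It need not minimize the area which includes the extra dimensions, a distinction stressed in \cite{sv}. Second, the matter is defined by the field equations and is judged by the $D$ dimensional energy conditions.\footnote{The signature is $(-,+,\ldots,+)$ and $G_{D}=c=1$. The index $A$ denotes any one of the compact directions and is never summed. A smooth embedding in $\mathbb{R}^{3}$ is not required to preserve lengths.}

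\section{Geometry and topology} \label{sec:geom}
We write $n=D-4$ and consider the static line element
\begin{equation}
ds^{2}=-N^{2}dt^{2}+h+b^{2}g_{Y}. \label{eq:metric}
\end{equation}
Here $h$ is a Riemannian metric on a three-manifold $\Sigma$, and $N$ and $b$ are smooth positive functions on $\Sigma$. There are therefore no horizons and no degenerate points in $\Sigma$. The compact connected $n$-manifold $Y$ satisfies $\mathrm{Ric}_{Y}=\kappa g_{Y}$. With $\lambda:=2\Lambda/(D-2)$, there are two cases:
\begin{itemize}
\item \emph{Spherical extra dimensions}: $D\geq6$, $Y$ is the unit $S^{n}$, $\kappa=D-5$ and $\lambda=\kappa/\varepsilon$.
\item \emph{Ricci flat extra dimensions}: $\kappa=\lambda=0$. This includes $D=5$.
\end{itemize}

\subsection{The general case}
Define $E_{\mu\nu}:=R_{\mu\nu}-\lambda g_{\mu\nu}$. The Einstein equations with cosmological constant $\Lambda$ read $8\pi T_{\mu\nu}=E_{\mu\nu}-\frac12E^{\alpha}_{\;\alpha}g_{\mu\nu}$, and the conservation laws follow from the Bianchi identity. In an orthonormal frame which diagonalizes $E_{\mu\nu}$, let $E_{0}$ be the time component and $E_{i}$ the $D-1$ spatial ones. The density and pressures are given by
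\begin{equation}
8\pi(\rho+p_{i})=E_{0}+E_{i},\qquad
8\pi(\rho-p_{i})=\sum_{j\neq i}E_{j},\qquad
16\pi\rho=E_{0}+\sum_{j}E_{j}. \label{eq:conds}
\end{equation}
The NEC states that the first expression is non-negative for every $i$. The DEC adds the same demand on the second expression, the WEC adds it on the third, and the SEC adds $E_{0}\geq0$. The DEC implies the WEC.

For (\ref{eq:metric}) there are no mixed components between $t$, $\Sigma$ and $Y$. If $e$ is a unit vector tangent to $\Sigma$, then
\begin{subequations}
\begin{align}
E_{0}&=\frac{\Delta N}{N}+n\frac{\nabla N\cdot\nabla b}{Nb}+\lambda,\\
E(e,e)&=\mathrm{Ric}_{h}(e,e)-\frac{\nabla^{2}N(e,e)}{N}-n\frac{\nabla^{2}b(e,e)}{b}-\lambda,\\
E_{A}&=\frac{\kappa}{b^{2}}-\frac{\Delta b}{b}-(n-1)\frac{|\nabla b|^{2}}{b^{2}}-\frac{\nabla N\cdot\nabla b}{Nb}-\lambda ,
\end{align}
\end{subequations}
where $\nabla^{2}$ is the Hessian of $h$. We put $Q:=E_{0}+E(e,e)$, which is independent of $\lambda$. By $Q>0$ we always mean positivity for all $e$. Two properties of these equations will be needed.

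The first is the effect of shrinking a positively curved fibre, a familiar device in Riemannian geometry \cite{besse}. Replacing $b$ by $\delta b$, with $\delta$ a constant, adds $\kappa(\delta^{-2}-1)/b^{2}$ to $E_{A}$ and changes nothing else. If $n\geq2$, then $\rho+p_{A}$ and every $\rho-p_{i}$ in (\ref{eq:conds}) contain at least one $E_{A}$. Hence:
\begin{quote}
(A) \emph{For spherical extra dimensions, if $Q\geq0$ on a compact region, then the DEC holds there once $b$ is multiplied by any sufficiently small constant.}
\end{quote}

The second is the effect of a steep lapse. Let $N$ and $b$ depend only on a function $\psi$ on $\Sigma$, and write
\begin{equation}
\nu:=N'/N,\qquad w:=n\,b'/b, \label{eq:nuw}
\end{equation}
with primes denoting $d/d\psi$. With $\psi_{e}:=d\psi(e)$ and $\psi_{ee}:=\nabla^{2}\psi(e,e)$ one finds
\begin{subequations}
\begin{align}
Q={}&\mathrm{Ric}_{h}(e,e)-w\psi_{ee}-\left(w'+\frac{w^{2}}{n}\right)\psi_{e}^{2}
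+\nu\left[\Delta\psi-\psi_{ee}+w|\nabla\psi|^{2}\right]\nonumber\\
&+(\nu'+\nu^{2})\left(|\nabla\psi|^{2}-\psi_{e}^{2}\right), \label{eq:Q}\\
E_{0}={}&\nu\left[\Delta\psi+w|\nabla\psi|^{2}\right]+(\nu'+\nu^{2})|\nabla\psi|^{2}+\lambda .
\end{align}
\end{subequations}
Take $\nu$ and $w$ to be positive constants. Let $B$ be a compact region in which the only critical point of $\psi$ is a non-degenerate minimum. The Hessian of $\psi$ is positive definite near that point, and $|\nabla\psi|$ is bounded away from zero on the rest of $B$. Thus there is a $w_{0}$ such that both square brackets exceed a fixed positive number on $B$ for all $w\geq w_{0}$. The coefficients of $\nu^{2}$ are non-negative, and the terms without $\nu$ are bounded by a multiple of $1+w^{2}$. Hence:
\begin{quote}
(B) \emph{Whatever the metric $h$, there are constants $w_{0}$ and $C$ such that $Q>0$ and $E_{0}>0$ on $B$ whenever $w\geq w_{0}$ and $\nu\geq C(1+w^{2})$.}
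\end{quote}

\subsection{The spherically symmetric case}
Now let $h=dl^{2}+r(l)^{2}d\Omega_{(2)}^{2}$ and $\psi=l$. In addition to (\ref{eq:nuw}) define
\begin{equation}
u:=r'/r,\qquad H:=2u+w,\qquad \Theta:=\nu+H .
\end{equation}
The quantity $H$ is the logarithmic derivative of the full area $r^{2}b^{n}$. The field equations become
\begin{subequations}\label{eq:sph}
\begin{align}
E_{0}&=\nu'+\Theta\nu+\lambda,\\
E_{l}&=-\Theta'-\nu^{2}-2u^{2}-w^{2}/n-\lambda,\\
E_{\theta}&=r^{-2}-u'-\Theta u-\lambda,\\
E_{A}&=\kappa b^{-2}-(w'+\Theta w)/n-\lambda .
\end{align}
\end{subequations}

\subsection{Smooth junctions} \label{sec:smooth}
Our solutions are assembled from pieces, and we do not wish to leave thin shells between them. Rounding off a corner subject to a curvature inequality is a standard idea (see, for example, \cite{miao}). We need a version for several inequalities at once, which we now derive.

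Let $q=(\ln N,\ln r,\ln b)$. By (\ref{eq:sph}), each energy condition is a finite set of inequalities
\begin{equation}
\mathcal{F}_{i}:=L_{i}\cdot q''+F_{i}(q,q')\geq0, \label{eq:form}
\end{equation}
with $L_{i}$ constant and $F_{i}$ smooth. Suppose that $q$ is continuous, and that on each side of $l=0$ it is smooth up to $l=0$ and obeys (\ref{eq:form}). Suppose also that the jump $J:=[q']=q'(0^{+})-q'(0^{-})$ satisfies $L_{i}\cdot J>0$ for all $i$.

Let $\phi(x)=e^{-1/x}$ for $x>0$ and $\phi(x)=0$ otherwise. Add $J\phi(\eta-|l|)$ to $q$. This changes $\mathcal{F}_{i}$ by $(L_{i}\cdot J)\phi''+\mathcal{O}(\phi+\phi')$. Since $(\phi+\phi')/\phi''\to0$ as $x\to0^{+}$, the change is positive on $0<|l|<\eta$ when $\eta$ is small. The jump is only multiplied by $1-2\phi'(\eta)$. We may therefore assume that $\mathcal{F}_{i}\geq2c>0$ for $0<|l|\leq\eta/2$.

Next convolve $q$ with $\varphi_{\delta}(l)=\varphi(l/\delta)/\delta$, where $\varphi$ is smooth, has unit integral, is positive on $(-1,1)$ and vanishes elsewhere. Let $\Phi(l)=\int_{-\infty}^{l}\varphi_{\delta}$. For $|l|\leq\delta$ the result $q_{\delta}$ satisfies
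\begin{align*}
q_{\delta}&=q(0)+\mathcal{O}(\delta),\qquad q_{\delta}'=q'(0^{-})+\Phi J+\mathcal{O}(\delta),\\
q_{\delta}''&=J\varphi_{\delta}+(1-\Phi)\,q''(0^{-})+\Phi\, q''(0^{+})+\mathcal{O}(\delta).
\end{align*}
It follows that, with $C_{1}$ independent of $\delta$,
\begin{equation}
\mathcal{F}_{i}(q_{\delta})\geq(L_{i}\cdot J)\varphi_{\delta}+2c-C_{1}\min(\Phi,1-\Phi)-\mathcal{O}(\delta).
\end{equation}
Where $C_{1}\min(\Phi,1-\Phi)\leq c$ this is positive for small $\delta$. Elsewhere $\varphi_{\delta}$ exceeds a fixed multiple of $1/\delta$, and the first term dominates. For $\delta\leq|l|\leq\eta/4$ the difference $q_{\delta}-q$ is $\mathcal{O}(\delta)$ together with two derivatives. The inequalities thus persist there, and a fixed cut-off function returns $q_{\delta}$ to $q$ in $\eta/8\leq|l|\leq\eta/4$. That is, \emph{the junction can be smoothed, within an arbitrarily thin layer, without violating any of (\ref{eq:form})}.

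Two by-products will be used. If $[w]<0$, the procedure preserves any constant upper bound on $b$. Also, by the formulae for $q_{\delta}'$ and $q_{\delta}''$, the function $u$ acquires exactly one zero, which is simple, if it has opposite signs on the two sides. It acquires none if the signs agree.

From (\ref{eq:conds}) and (\ref{eq:sph}), the conditions $L_{i}\cdot J>0$ for the WEC and SEC are
\begin{equation}
[\nu]>0,\qquad [H]<0,\qquad [\nu-u]>0,\qquad [\nu-w/n]>0. \label{eq:j1}
\end{equation}
For the DEC one needs in addition
\begin{equation}
[\nu+3u+2w]<0,\qquad [\nu+4u+(2-1/n)w]<0. \label{eq:j2}
\end{equation}
Continuity of $N$ can always be arranged, since a constant factor in $N$ does not affect (\ref{eq:sph}).

\section{Physical structure}

\subsection{The vacuum} \label{sec:vac}
The static vacuum of \cite{dd} is the product of the Kottler metric with a compact space of constant size:
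\begin{equation}
N^{2}=(r')^{2}=f(r):=1-\frac{2M}{r}-\frac{\lambda r^{2}}{3},\qquad b^{2}=\varepsilon . \label{eq:vac}
\end{equation}
In the Ricci flat case this is the Schwarzschild metric times $Y$, and $\varepsilon$ is arbitrary. By a \emph{star} we mean a smooth metric (\ref{eq:metric}) on a compact connected $\Sigma$ with non-empty boundary, which has the form (\ref{eq:vac}) near each boundary component. Each component is a sphere $r=r_{b}$ with $f(r_{b})>0$, and $r$ increases towards it. The vacuum may then be continued outwards. We first determine what the NEC demands of a star.

The topology is fixed by theorems 3.1 and 3.6 of Chru\'sciel, Galloway and Solis \cite{cgs}. These concern a globally hyperbolic spacetime with timelike boundary which obeys the NEC. Suppose that the boundary components have compact time sections whose inward null expansions, to the future and to the past, are negative. Then distinct components are not causally connected. Further, the fundamental group of a connected boundary maps onto that of the region which can exchange signals with it.

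For a star the sections are $S^{2}\times Y$. They have outward mean curvature $2\sqrt{f}/r_{b}>0$ in a static slice, so the hypotheses hold. Moreover, every point can exchange signals with every boundary component. Thus $\Sigma$ has a single boundary sphere and is simply connected. By the Poincar\'e conjecture \cite{poincare},
\begin{equation}
\mbox{\emph{the NEC forces $\Sigma$ to be diffeomorphic to a ball.}} \label{eq:ball}
\end{equation}

More can be said for a spherically symmetric star with a regular centre at $l=0$. Put $\beta:=(b/\sqrt{\varepsilon})^{n/2}$ and $Z:=rH/(2N\beta)$. Equations (\ref{eq:sph}) give
\begin{subequations}
\begin{align}
Z'&=-\frac{r}{2N\beta}\left[E_{0}+E_{l}+\left(\frac1n+\frac12\right)w^{2}\right], \label{eq:Z}\\
\left[Nr^{2}\beta^{2}(\nu-u)\right]'&=Nr^{2}\beta^{2}(E_{0}+E_{\theta})-N\beta^{2}. \label{eq:mass}
\end{align}
\end{subequations}
In the vacuum $Z=1$, so the NEC implies $Z\geq1$ throughout the star. In particular,
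\begin{equation}
H>0. \label{eq:H}
\end{equation}
This is the form taken here by the observation of \cite{sv} that the full area has no minimum. If $b$ is constant, (\ref{eq:H}) excludes a throat, in agreement with \cite{dd}. In general it says only that $b$ must decrease behind the throat.

Since $(r\beta)'=ZN\beta^{2}$, we also have $\int N\beta^{2}dl\leq r_{b}$. The bracket on the left of (\ref{eq:mass}) vanishes at the centre and equals $3M-r_{b}$ at the boundary. Integration therefore yields
\begin{equation}
M\geq0. \label{eq:M}
\end{equation}
This is an elementary instance of the principle that focusing of light implies positive mass \cite{psw}.

\subsection{Wormhole structure}

\subsubsection{The neck} \label{sec:neck}
We begin with an explicit layer which connects a throat to the vacuum. Define $\sigma$ by $d\sigma=dl/r$, denote $d/d\sigma$ by a dot, and let $U:=r'=\dot r/r$. Choose
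\begin{equation}
N\propto e^{\sigma/4},\qquad b^{n}\propto e^{\sigma/8}, \label{eq:neck}
\end{equation}
so that $\nu=1/(4r)$ and $w=1/(8r)$. The profile is arbitrary apart from the restrictions
\begin{equation}
-\frac1{50}\leq U\leq\frac34,\qquad 0\leq\dot U\leq\frac1{12}\left(U+\frac1{50}\right). \label{eq:range}
\end{equation}
First let $\kappa=\lambda=0$. With $S:=U+3/8$, equations (\ref{eq:sph}) give
\begin{align*}
r^{2}E_{0}&=\frac S4, & r^{2}E_{l}&=-2\dot U+\frac{3U}{8}-\frac1{16}-\frac1{64n},\\
r^{2}E_{\theta}&=1-\dot U-SU, & r^{2}E_{A}&=-\frac{S}{8n}.
\end{align*}
From (\ref{eq:range}) we have $1/3<S\leq9/8$ and $\dot U<1/15$. Therefore
\begin{align*}
&r^{2}E_{0}>\tfrac1{12},\qquad r^{2}(E_{0}+E_{A})>\tfrac1{24},\qquad
r^{2}E_{\theta}\geq1-\tfrac1{15}-\tfrac{27}{32}=\tfrac{43}{480},\\
&r^{2}(E_{0}+E_{l})\geq\tfrac58U+\tfrac1{64}-\tfrac16\left(U+\tfrac1{50}\right)\geq\tfrac1{320},\\
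&r^{2}(2E_{\theta}+nE_{A})\geq\tfrac{43}{240}-\tfrac9{64}=\tfrac{37}{960},\\
&r^{2}(E_{l}+E_{\theta}+nE_{A})=1-3\dot U-U^{2}-\tfrac1{16}-\tfrac1{64n}-\tfrac S8\geq\tfrac3{160}.
\end{align*}
The remaining combination, $E_{l}+2E_{\theta}+(n-1)E_{A}$, exceeds the last one by $E_{\theta}-E_{A}>0$. Thus every inequality of the DEC and SEC holds with a margin of at least $1/(320r^{2})$.

For spherical extra dimensions with $b^{2}\leq\varepsilon$, the additional term $\kappa b^{-2}-\lambda$ in $E_{A}$ is non-negative. The other terms in $\lambda$ reduce each combination by at most $3\lambda$. The DEC and SEC therefore still hold provided that $\lambda r^{2}\leq10^{-3}$.

The neck is ended at a radius $r_{b}$ where $U=3/4$, with $b^{2}=\varepsilon$ there and $\lambda r_{b}^{2}\leq10^{-3}$. We attach the vacuum for which $f(r_{b})=9/16$, that is,
\begin{equation}
M=\frac{7r_{b}}{32}-\frac{\lambda r_{b}^{3}}{6}. \label{eq:neckmass}
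\end{equation}
In the vacuum $r\nu=(1-f-\lambda r^{2})/(2\sqrt f)$. The jumps are therefore
\begin{equation}
r_{b}[\nu]=\frac1{24}-\frac23\lambda r_{b}^{2},\qquad [u]=0,\qquad r_{b}[w]=-\frac18 .
\end{equation}
These satisfy (\ref{eq:j1}) and (\ref{eq:j2}). The neck can thus be joined smoothly to the vacuum while keeping the DEC, the SEC and the bound $b^{2}\leq\varepsilon$.

\subsubsection{The static wormhole with $D\geq6$} \label{sec:main}
Let the extra dimensions be spherical. Let $K$ be any compact three-manifold with boundary which is smoothly embedded in $\mathbb{R}^{3}$, and let $h$ be any Riemannian metric on $K$. We construct a star containing $(K,h)$ in four steps.

(1) \emph{The outer layer.} Every sufficiently small $M>0$ is of the form (\ref{eq:neckmass}). Take the corresponding neck, with a smooth $U$ which vanishes for $\sigma\leq\sigma_{1}$ and rises to $3/4$ with $0\leq\dot U\leq1/600$. This obeys (\ref{eq:range}), and $r\leq r_{b}$ throughout. For $\sigma\leq\sigma_{1}$ the neck is a semi-infinite cylinder of some radius $r_{1}$. On it
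\begin{equation}
\nu=\frac1{4r_{1}},\qquad w=\frac1{8r_{1}}, \label{eq:cusp}
\end{equation}
and $b$ takes all sufficiently small positive values.

(2) \emph{The core.} Place $K$ inside the ball $|x|<1$ of $\mathbb{R}^{3}$. Extend $h$ smoothly to $\mathbb{R}^{3}$ so that $h=dl^{2}+r_{1}^{2}d\Omega_{(2)}^{2}$ for $l:=|x|\geq2$. Let $\psi$ be a smooth function of $|x|$ which equals $|x|^{2}/2$ near the origin, equals $l$ for $l\geq2$, and has no critical point except the origin. The Hessian at a critical point does not depend on the metric, so (B) applies to the ball $l\leq3$. We obtain constants $\nu$ and $w$ for which $Q>0$ and $E_{0}>0$ there. They may be taken larger than the values (\ref{eq:cusp}), and with $\nu>w$.

(3) \emph{The transition.} On the cylinder $l\geq3$ we have $u=0$, and (\ref{eq:sph}) gives
\begin{equation}
E_{0}+E_{l}=-w'+w\left(\nu-\frac wn\right),\qquad
E_{0}+E_{\theta}=\nu'+\nu^{2}+\nu w+r_{1}^{-2},
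\end{equation}
as well as $E_{0}=\nu'+\nu^{2}+\nu w+\lambda$. First lower $w$ monotonically to $1/(8r_{1})$ with $\nu$ fixed. Then lower $\nu$ monotonically to $1/(4r_{1})$, slowly enough that $\nu'\geq-\nu^{2}$. Throughout $\nu>w>0$, so all three expressions stay positive. We arrange that the values (\ref{eq:cusp}) are attained on a neighbourhood of some finite $l=l_{2}$.

(4) \emph{The scale of the extra dimensions.} We now have $Q>0$ and $E_{0}>0$ on the compact ball $l\leq l_{2}$. By (A), the DEC and SEC hold there after $b$ is multiplied by a small constant. Take this constant so small that $b(l_{2})$ is also attained at some $\sigma_{2}<\sigma_{1}$ on the cylinder of step (1). Attach the part $\sigma\geq\sigma_{2}$ of the outer layer at $l=l_{2}$, and rescale $N$ in the ball to make it continuous. Near the joint the two pieces have the same $r$ and the same constant $\nu$ and $w$, so the metric is smooth. Since $w>0$ in the core and the transition, $b^{2}\leq\varepsilon$ everywhere.

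Conversely, by (\ref{eq:ball}), any part of a star obeying the NEC can be smoothly embedded in $\mathbb{R}^{3}$. We have therefore established the following.

\begin{result} \label{res:main}
Let $D\geq6$, $Y=S^{D-4}$ and $\Lambda=(D-2)(D-5)/(2\varepsilon)$. For a compact Riemannian three-manifold with boundary, $(K,h)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ can be smoothly embedded in $\mathbb{R}^{3}$.
\item[(ii)] $(K,h)$ is isometric to a region of $\Sigma$ in some star obeying the NEC.
\item[(iii)] For every sufficiently small $M>0$, $(K,h)$ is isometric to a region of $\Sigma$ in a star of mass $M$ which obeys the DEC and SEC everywhere and has $b^{2}\leq\varepsilon$ everywhere.
\end{enumerate}
The range of $M$ in (iii) does not depend on $(K,h)$.
\end{result}

For example, $K$ may be any finite portion of a Morris-Thorne wormhole, with any throat radius and any rate of flare-out. It may also contain many throats, or throats of higher genus. What is excluded is a handle joining two parts of the same space.

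\subsubsection{The closed universe} \label{sec:closed}
We next consider a dumbbell, or any other metric $h$ on $S^{3}$, again with $D\geq6$. Here (B) is not sufficient, since $\psi$ must have a maximum.

Choose $\psi$ with exactly two critical points: a non-degenerate minimum, and a maximum at which $\psi=0$ and $\nabla^{2}\psi=-2h$. (Compose a height function with a diffeomorphism having a suitable differential at the maximum.) For small $c>0$, the region $\psi\geq-c$ is a small neighbourhood of the maximum on which
\begin{equation}
-3\leq\psi_{ee}\leq-1,\qquad |\nabla\psi|^{2}\geq-2\psi,\qquad \mathrm{Ric}_{h}(e,e)\geq-1/c .
\end{equation}
Let $0<\zeta<ce^{-6}/4$. Where $c+\psi>\zeta$, set
\begin{equation}
b=c+\psi,\qquad N=\ln(b/\zeta).
\end{equation}
Then $w=n/b$, $w'+w^{2}/n=0$, $\nu=1/(bN)$ and $\nu'+\nu^{2}=-\nu/b$. Using $n\geq2$ and $b\leq c$, equation (\ref{eq:Q}) yields
\begin{equation}
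Q\geq-\frac1c+\frac nb+\nu\left[-6+(n-1)\frac{|\nabla\psi|^{2}}{b}\right]
\geq\frac1b+\nu\left[\frac{2c}{b}-8\right].
\end{equation}
For $b\leq c/4$ the last bracket is non-negative. For $b\geq c/4$ it is at least $-6$, while $N>6$ and so $6\nu<1/b$. In both cases $Q>0$.

Now apply (B) to the region $\psi\leq-c/2$, and take $\zeta$ so small that $n/\zeta>w_{0}$. As $b$ decreases to $\zeta$, we have $w\to n/\zeta$ and $\nu\to\infty$. There is consequently a level of $\psi$ in this region at which $w\geq w_{0}$ and $\nu\geq C(1+w^{2})$. Below this level we hold $\nu$ and $w$ constant. Then $Q>0$ on both sides of the level, including the one-sided limits.

The functions $\nu(\psi)$ and $w(\psi)$ are continuous, and $Q$ is affine in $\nu'$ and $w'$. Their corners may therefore be mollified without losing $Q>0$. Finally we apply (A), which holds for any $\lambda$.

\begin{result}
Let $D\geq6$ and $Y=S^{D-4}$, and let $\Lambda$ be arbitrary. Every Riemannian metric on $S^{3}$ is the metric $h$ of a smooth static universe (\ref{eq:metric}) which obeys the DEC everywhere. The extra dimensions may be taken as small as desired.
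\end{result}

\subsubsection{The size of the outermost throat} \label{sec:size}
By result \ref{res:main}, no bound such as (\ref{eq:old}) holds for all throats. In a spherically symmetric star, however, the outermost local minimum of $r$ has $P_{0}\leq r_{b}$. From (\ref{eq:M}) and $f(r_{b})>0$ we get $\lambda P_{0}^{2}<3$. We show that this cannot be improved.

Use units in which $\lambda=3$. In the interior take $b$ constant with $b^{2}\leq\varepsilon$, and $N^{2}\propto(r')^{2}=f_{k}(r)$, where
\begin{equation}
f_{1}=1-r^{2}\quad(r\leq\tfrac12),\qquad
f_{2}=1-r^{2}-\eta\left(1+\frac1{2r}\right)\quad(\tfrac12\leq r\leq r_{*}).
\end{equation}
Here $\eta>0$ is small, and $r_{*}$ is the root near $1$ of $f_{2}=\eta/20$. The second region is a cloud of radial strings \cite{letelier}. In both regions $E_{0}=E_{l}=0$ and $E_{A}\geq0$, while $E_{\theta}$ equals $0$ in the first and $\eta/r^{2}$ in the second. The WEC and SEC therefore hold. At $r=1/2$ we have $[w]=0$, $[u]<0$ and
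\[
[\nu]=\frac1{\sqrt3}-\frac{1-2\eta}{\sqrt{3-8\eta}}=\frac{2\eta}{3\sqrt3}+\mathcal{O}(\eta^{2})>0,
\]
so (\ref{eq:j1}) is satisfied.

Let $u_{*}$ be the interior value of $u$ at $r_{*}$. The vacuum with $2M=\eta(r_{*}+1/2)$ has $f-f_{2}=\eta(1-r_{*}/r)$. Joining it at $r_{*}$ would give $[u]=0$ and $[\nu]=\eta/(2r_{*}\sqrt{f_{2}})=10u_{*}$. We increase $M$ slightly, so that $[u]=-2\delta u_{*}$ with $\delta>0$ small. The jump in $(\nu,u,w)$ is then $J_{1}+J_{2}$, where
\begin{equation}
J_{1}=u_{*}\left(6,\,-2-\delta,\,4\right),\qquad
J_{2}=u_{*}\left(4+o(1),\,2-\delta,\,-4\right)
\end{equation}
as $\delta\to0$. Each of $J_{1}$ and $J_{2}$ satisfies (\ref{eq:j1}). Between them $u=-(1+\delta)u_{*}$ is negative, and outside $u=(1-2\delta)u_{*}$ is positive.

We separate the two jumps by a layer of thickness $d$ in which $(\nu,u,w)'=kJ_{1}$. By (\ref{eq:form}), the WEC and SEC hold in the layer if $k$ is large and $d$ is then taken small. Choose the interior constant $b$ so that $b^{2}=\varepsilon$ at the outer edge of the layer. Since $w>0$ in the layer, this is consistent with $b^{2}\leq\varepsilon$ inside. As $d\to0$ the jump from the layer to the vacuum tends to $J_{2}$, so it satisfies (\ref{eq:j1}) for small $d$.

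After the three junctions are smoothed, the outermost one contains a non-degenerate throat, beyond which $r$ increases. Its radius is as close to $r_{*}$ as we please, and $r_{*}\to1$ as $\eta\to0$.

\begin{result}
With spherical extra dimensions, the outermost throat of a spherically symmetric star obeying the NEC satisfies
\begin{equation}
P_{0}^{2}<\frac{3\varepsilon}{D-5}. \label{eq:new}
\end{equation}
The constant $3$ is the best possible, even among stars which obey the WEC and SEC everywhere.
\end{result}

The limit (\ref{eq:new}) is the radius of the de Sitter vacuum itself. It is the geometric limit with which (\ref{eq:old}) was contrasted in \cite{dd}.

\subsubsection{The static wormhole with $D=5$ or Ricci flat extra dimensions} \label{sec:five}
Here property (A) is not available, but the neck may be used at any scale. The choice $U=(e^{\sigma/12}-1)/50$ obeys (\ref{eq:range}) up to $e^{\sigma_{b}/12}=77/2$, where $U=3/4$. It gives
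\begin{align}
ds^{2}&=-\tfrac{9}{16}e^{(\sigma-\sigma_{b})/2}dt^{2}+r^{2}\left(d\sigma^{2}+d\Omega_{(2)}^{2}\right)+\varepsilon\, e^{(\sigma-\sigma_{b})/(4n)}g_{Y},\nonumber\\
r&=P_{0}\exp\left[\frac{12e^{\sigma/12}-12-\sigma}{50}\right]. \label{eq:explicit}
\end{align}
There is a throat of radius $P_{0}$ at $\sigma=0$, with $rr''=1/600>0$. The Schwarzschild exterior is attached at $r_{b}=e^{9}(2/77)^{6/25}P_{0}$, as in section \ref{sec:neck}.

Behind the throat $r$ grows without bound. At the point $\sigma<0$ where it reaches any chosen $r_{in}>P_{0}$, we attach a flat ball with constant $N$ and $b$. The jumps are $r_{in}[\nu]=1/4$, $r_{in}[w]=1/8$ and $r_{in}[u]=U-1<-1$. They satisfy (\ref{eq:j1}) and (\ref{eq:j2}), so this junction can also be smoothed.

The resulting spatial metric is complete, and $N$ lies between two positive constants. Conservation of energy then bounds both $dt/d\tau$ and the spatial speed along any geodesic with affine parameter $\tau$. Hence the spacetime is geodesically complete.

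\begin{result} \label{res:flat}
Let $D\geq5$ and let $Y$ be Ricci flat. For any $P_{0}>0$ and $\varepsilon>0$ there is a smooth, static, geodesically complete solution with a single throat, of radius $P_{0}$, which joins a Schwarzschild exterior to a flat vacuum region of arbitrarily large size. The DEC and SEC hold everywhere, and $b^{2}\leq\varepsilon$. The mass does not depend on the size of the inner region.
\end{result}

The shape, on the other hand, is restricted. With $z:=b^{(n+1)/2}$, the energy density is given by
\begin{equation}
16\pi\rho=R_{h}-\frac{4n}{n+1}\frac{\Delta z}{z}, \label{eq:z}
\end{equation}
where $R_{h}$ is the scalar curvature of $h$. On a hyperbolic ball of curvature $-1$, the WEC would give $-\Delta z\geq\frac32z$ with $z>0$. The lowest Dirichlet eigenvalue of the ball would then be at least $3/2$. For a ball of radius $l_{1}$ this eigenvalue is $1+\pi^{2}/l_{1}^{2}$, so large hyperbolic balls cannot occur. Thus \emph{the condition $D\geq6$ in result \ref{res:main} is necessary}.

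In spherical symmetry the restriction can be found exactly. Let a smooth metric $dl^{2}+r^{2}d\Omega_{(2)}^{2}$ be given on the ball $0\leq l\leq l_{1}$. Let $z_{0}$ be the regular radial solution of the linear equation obtained by putting $\rho=0$ in (\ref{eq:z}), with $z_{0}(0)=1$. Define
\begin{equation}
H_{0}:=2u+\frac{2n}{n+1}\frac{z_{0}'}{z_{0}} .
\end{equation}

Suppose that the ball is the central part of a spherically symmetric star obeying the WEC. As long as $z_{0}>0$, (\ref{eq:z}) gives
\[
\left[r^{2}(z'z_{0}-zz_{0}')\right]'=r^{2}(z_{0}\Delta z-z\Delta z_{0})\leq0 .
\]
So $z_{0}/z$ is non-decreasing, and $z_{0}$ remains positive. Also $H_{0}\geq H$, which is positive by (\ref{eq:H}).

Conversely, suppose that $z_{0}$ and $H_{0}$ are positive on $(0,l_{1}]$. Extend the profile slightly, and solve (\ref{eq:z}) for a regular radial $z$ with $\rho$ a small positive constant. By continuity, $z>0$ and $lH$ has a positive lower bound on the extended ball. (Note that $lH\to2$ at the centre.) Take $N=e^{kl^{2}/2}$, so that $\nu=kl$. Then $E_{0}=k+\nu^{2}+\nu H>0$, and
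\begin{align*}
E_{0}+E_{l}&=k\,lH+\mathcal{O}(1),\\
E_{0}+E_{\theta}&=k+\nu^{2}+\nu(H-u)+\mathcal{O}(1),\\
E_{0}+E_{A}&=k+\nu^{2}+\nu(H-w/n)+\mathcal{O}(1).
\end{align*}
The $\mathcal{O}(1)$ terms are curvature components of the smooth spatial metric and do not involve $k$. Since $H-u$ and $H-w/n$ are bounded below, all three expressions are positive for large $k$.

At the edge, rescale $b$ to $\sqrt\varepsilon$ and attach a Schwarzschild exterior with $2M$ just below the radius of the edge. As $2M$ approaches that radius, the exterior $u$ tends to zero and the exterior $\nu$ to infinity. Thus (\ref{eq:j1}) holds, and the junction can be smoothed outside the original ball.

\begin{result}
For Ricci flat $Y$, a spherically symmetric ball is the central part of a spherically symmetric star obeying the WEC if and only if $z_{0}>0$ and $H_{0}>0$ on $(0,l_{1}]$.
\end{result}

This criterion determines a critical rate of flare-out. The equation $\rho=0$ may be written for $X:=rH_{0}$ as
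\begin{equation}
\dot X=1+UX-\frac{X^{2}}{2}-U^{2}-\frac{(X-2U)^{2}}{2n}. \label{eq:ric}
\end{equation}
At $X=0$ the right side is $1-(1+2/n)U^{2}$. An admissible ball may therefore be continued indefinitely by \emph{any} profile with $U^{2}<n/(n+2)$.

Suppose instead that $-1\leq U\leq-c<0$ on an interval behind the throat, with $\mu^{2}:=2[(1+2/n)c^{2}-1]>0$. While $X>0$, (\ref{eq:ric}) gives $\dot X\leq-(\mu^{2}+X^{2})/2$. The interval then has $\sigma$-length at most $\pi/\mu$, and $r$ changes across it by at most a factor $e^{\pi/\mu}$.

For a profile curve $r=P(x)$ as used in \cite{dd}, $U^{2}=P_{,x}^{2}/(1+P_{,x}^{2})$. That is, \emph{the far side of the throat can flare out indefinitely at any slope below $|P_{,x}|=\sqrt{(D-4)/2}$, and at no fixed slope above it}.

\subsubsection{The time-dependent wormhole} \label{sec:time}
Finally, let $D\geq5$ and let $\lambda>0$ be arbitrary. The time dependent vacuum of \cite{dd} is the product of a three-sphere of radius $\sqrt{2/\lambda}$ with the de Sitter space $-dt^{2}+a(t)d\Omega_{(n)}^{2}$, where $a=(n/\lambda)\cosh^{2}(\sqrt{\lambda/n}\,t)$. We consider
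\begin{equation}
ds^{2}=dl^{2}+r(l)^{2}d\Omega_{(2)}^{2}+N(l)^{2}\left[-dt^{2}+a(t)\,d\Omega_{(n)}^{2}\right].
\end{equation}
The four non-compact dimensions are static, as in \cite{dd}, but the compact radius now carries the factor $N(l)$. There is no energy flux. With $\Theta=2u+(n+1)\nu$ the field equations are
\begin{subequations}
\begin{align}
E_{A}=-E_{0}&=\lambda(N^{-2}-1)-\nu'-\Theta\nu,\\
E_{l}&=-2(u'+u^{2})-(n+1)(\nu'+\nu^{2})-\lambda,\\
E_{\theta}&=r^{-2}-u'-\Theta u-\lambda .
\end{align}
\end{subequations}
These do not depend on $t$, and $\rho+p_{A}$ vanishes identically.

Let $\lambda P_{0}^{2}<n/(n+1)$. We may then choose $c$ with $\lambda/n<c<P_{0}^{-2}-\lambda$. On $|l|\leq d$ set $r=P_{0}e^{\eta l^{2}/2}$ and $N=e^{c(d^{2}-l^{2})/2}$, with $\eta>0$. As $d\to0$,
\begin{equation}
E_{A}\to c,\qquad E_{0}+E_{l}\to nc-\lambda-2\eta,\qquad E_{0}+E_{\theta}\to P_{0}^{-2}-\lambda-c-\eta .
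\end{equation}
For small $\eta$ and $d$ all three are positive. Then $E_{l}$, $E_{\theta}$ and $E_{A}$ are all positive, and the DEC follows from (\ref{eq:conds}).

At $l=\pm d$, where $N=1$, we attach caps of the vacuum three-sphere which are smaller than a hemisphere. As $d\to0$, the jump $[\nu]=cd$ tends to zero, whereas $[u]$ tends to $-(P_{0}^{-2}-\lambda/2)^{1/2}<0$. Every DEC inequality other than the identity $\rho+p_{A}=0$ contains $E_{l}$ or $E_{\theta}$, and hence contains $u'$ with a negative coefficient. Section \ref{sec:smooth} therefore applies, with $q=(\ln N,\ln r)$.

\begin{result}
Let $D\geq5$, $\Lambda>0$ and
\[
P_{0}^{2}<\frac{(D-2)(D-4)}{2(D-3)\Lambda}.
\]
There is a smooth dumbbell universe with a throat of radius $P_{0}$ which is joined on both sides to the time dependent vacuum and obeys the DEC at all points and all times.
\end{result}

The neck of this dumbbell is short and shallow, and we make no claim about deeper ones.

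\section{Concluding remarks}
We have studied wormhole throats with compact extra dimensions whose radius depends on position. The WEC violation found in \cite{dd}, in both the static and the time dependent case, disappears once this dependence is allowed. For $D\geq6$, with spherical extra dimensions, a static star obeying the DEC and SEC may contain any compact three-geometry which embeds smoothly in $\mathbb{R}^{3}$, and the NEC permits no others. Of the size restriction there remains only the sharp bound (\ref{eq:new}) on the outermost throat. The dimension $D=5$ is again critical, but in a different sense: it allows throats of every size and not of every shape.

There are limits to what has been shown. None of the solutions joins two open universes, and they are consistent with \cite{cgs} and \cite{sv}. The extra dimensions shrink behind the throat of a star, and the redshift there can be large. In (\ref{eq:explicit}), for example, $N$ falls off as $r^{-25/2}$ on the far side. With spherical extra dimensions the static exterior is only of size $\sqrt{\varepsilon}$, which is a property of the vacuum (\ref{eq:vac}). The solutions of result \ref{res:flat} do not share this drawback. Lastly, the matter is anisotropic, and we have neither derived it from a Lagrangian nor examined its stability.

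\begin{thebibliography}{99}
\small
\bibitem{flamm} L. Flamm, Phys. Z. \textbf{17} (1916) 448.
\bibitem{er} A. Einstein and N. Rosen, Phys. Rev. \textbf{48} (1935) 73.
\bibitem{mt} M. S. Morris and K. S. Thorne, Am. J. Phys. \textbf{56} (1988) 395.
\bibitem{hv} D. Hochberg and M. Visser, Phys. Rev. D \textbf{56} (1997) 4745.
\bibitem{vh} M. Visser and D. Hochberg, \emph{Generic wormhole throats}, gr-qc/9710001.
\bibitem{dd} A. DeBenedictis and A. Das, \emph{Higher dimensional wormhole geometries with compact dimensions}, Nucl. Phys. B \textbf{653} (2003) 279, gr-qc/0207077.
\bibitem{bs} K. A. Bronnikov and M. V. Skvortsova, \emph{Wormholes leading to extra dimensions}, arXiv:1608.04974.
\bibitem{kuh} P. K. F. Kuhfittig, Phys. Rev. D \textbf{98} (2018) 064041.
\bibitem{kar} S. Kar, \emph{Wormholes with a warped extra dimension?}, arXiv:2203.14631.
\bibitem{cd} A. Chodos and S. Detweiler, Gen. Rel. Grav. \textbf{14} (1982) 879.
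\bibitem{bss} K. A. Bronnikov, M. V. Skvortsova and A. A. Starobinsky, Grav. Cosmol. \textbf{16} (2010) 216, arXiv:1005.3262.
\bibitem{fsw} J. L. Friedman, K. Schleich and D. M. Witt, Phys. Rev. Lett. \textbf{71} (1993) 1486.
\bibitem{cgs} P. T. Chru\'sciel, G. J. Galloway and D. Solis, \emph{Topological censorship for Kaluza-Klein space-times}, Ann. Henri Poincar\'e \textbf{10} (2009) 893, arXiv:0808.3233.
\bibitem{sv} C. Simmonds and M. Visser, \emph{Traversable Kaluza-Klein wormholes?}, Universe \textbf{11} (2025) 347, arXiv:2508.02824.
\bibitem{besse} A. L. Besse, \emph{Einstein Manifolds} (Springer, Berlin, 1987), chapter 9.
\bibitem{miao} P. Miao, Adv. Theor. Math. Phys. \textbf{6} (2002) 1163.
\bibitem{poincare} G. Perelman, math/0211159, math/0303109, math/0307245; J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture} (AMS, Providence, 2007).
\bibitem{psw} R. Penrose, R. D. Sorkin and E. Woolgar, \emph{A positive mass theorem based on the focusing and retardation of null geodesics}, gr-qc/9301015.
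\bibitem{letelier} P. S. Letelier, Phys. Rev. D \textbf{20} (1979) 1294.
\end{thebibliography}

\end{document}
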